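\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{exa}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\GH}{\widehat G}
\newcommand{\step}[1]{\medskip\noindent\emph{#1}}

\begin{document}

\title{Cyclic amalgams, normal forms, and Garside groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20E06, 20F05, 20F36}
\keywords{Garside monoid, amalgamated free product, normal form, HNN extension,
one-relator group}

\begin{abstract}
Picantin showed that amalgamating two Garside monoids along roots of Garside
elements produces a Garside monoid. We give a short proof, which reads
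divisibility off the normal form in the amalgamated product of the two groups and
uses neither a complemented presentation nor a cube condition. The method also
applies to HNN extensions, under a hypothesis that holds whenever Picantin's
construction succeeds. We recover that tree products of infinite cyclic groups,
and non-cyclic one-relator groups with nontrivial centre, are Garside groups.
\end{abstract}

\maketitle

\section{Introduction}

Garside monoids were introduced by Dehornoy and Paris~\cite{DP,Deh} to isolate
what makes the classical theory of positive braids work: least common multiples
exist, and the finitely many divisors of one element generate the monoid. Their
groups of fractions are torsion-free and biautomatic~\cite{Found}. The
difficulty usually lies in checking the axioms.

\medskip
The main theorem of Picantin's paper~\cite{Pic} states that the amalgam of two
Garside monoids along roots of Garside elements is again a Garside monoid. It
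extends a case known from~\cite{DP}, in which the Garside elements themselves are
identified. The proof in~\cite{Pic}, the only one we know of, works with a
presentation. It invokes an embedding theorem for amalgams of monoids, bounds the
lengths of words, builds a syntactic complement, verifies the cube condition case
by case, and then applies Dehornoy's word-reversing criterion.

\medskip
We reprove this theorem in full by working in the amalgam of the two
\emph{groups} (Section~\ref{s:amalgam}). The root hypothesis makes the positive
elements not divisible by the amalgamated element~$h$ into a transversal
for~$\langle h\rangle$. The monoid is then cut out of the group by the sign of one
exponent in Schreier's normal form. It follows that two comparable elements
beginning in different factors have a power of~$h$ between them, and this one fact
yields both the finiteness condition and the lcms.

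\medskip
A parallel argument treats HNN extensions (Section~\ref{s:hnn}), and the
characterisation of Garside one-relator groups follows, also in full
(Section~\ref{s:one}). We do not prove the HNN statement
\cite[Theorem~4.2]{Pic} as it is printed. Its ``only if'' part fails without a
further assumption, and its hypothesis on norms does not make the monoid built for
the ``if'' part atomic. We give examples of both failures, and use instead a
condition that holds whenever that monoid is atomic.

\medskip
Some ingredients have antecedents. The proof in~\cite{Pic} already contains an
alternating decomposition of the elements of the monoid, used there for atomicity,
and the least power of~$h$ above a generator, used there to define the complement.
Godelle and Paris~\cite{GP} use normal forms for amalgams of monoids along
parabolic submonoids, and Ito~\cite{Ito} uses cofinal cyclic subgroups to
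construct total orderings of amalgams.

\section{Background on Garside monoids}

This section fixes the vocabulary and collects the few facts that we need.

Let $M$ be a submonoid of a group~$G$. For $a,b\in G$ we write $a\le b$ when
$a^{-1}b\in M$. This relation is reflexive, transitive, and invariant under left
multiplication. On~$M$ it is \emph{left-divisibility}, and a least upper bound of
two elements is their \emph{right-lcm}. Right-divisors and left-lcms are the same
notions in the opposite monoid. A \emph{factor} of $b\in M$ is an element~$a\in M$
with $b\in MaM$. A monoid is \emph{conical} if it has no invertible element other
than~$1$.

\begin{defin}
A \emph{Garside element} of a monoid is an element whose left-divisors and
right-divisors form one and the same finite generating set. A \emph{Garside
monoid} is a conical cancellative monoid that has a Garside element and in which
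any two elements have a right-lcm and a left-lcm. Its enveloping group is a
\emph{Garside group}. A \emph{root} of~$\Delta$ is an element~$h$ of the monoid
with $h^n=\Delta$ for some $n\ge1$.
\end{defin}

All our Garside monoids are nontrivial. The following facts are classical.

\begin{lemma}[\cite{DP,Deh,Found}]\label{l:classical}
Let $M$ be a Garside monoid with Garside element~$\Delta$ and enveloping
group~$G$.
\begin{enumerate}
\item[(i)] The monoid $M$ embeds in~$G$, which is its group of fractions.
\item[(ii)] All positive powers of~$\Delta$ are Garside elements, and one of them
is central. Each element of~$M$ left-divides a power of~$\Delta$.
\item[(iii)] Each element of~$M$ has finitely many left-divisors, hence finitely
many decompositions into nontrivial elements.
\end{enumerate}
\end{lemma}

\begin{rem}\label{r:central}
Let $M$ be any submonoid of a group and let $z\in M$ be central. Then $z=ab$
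implies $z=ba$. So $z$ is a Garside element as soon as its left-divisors are
finite in number and generate~$M$. Moreover, a product of $m$ left-divisors of~$z$
left-divides~$z^m$.
\end{rem}

\begin{lemma}\label{l:transversal}
Let $h$ be a root of a Garside element in a Garside monoid~$M$ with group~$G$, and
put $S=M\smallsetminus hM$. Each $g\in G$ is uniquely of the form $h^ps$ with
$p\in\ZZ$ and $s\in S$, and $g$ lies in~$M$ if and only if $p\ge0$.
\end{lemma}

\begin{proof}
Some power $z$ of~$h$ is a central Garside element, and $z^mg\in M$ for large~$m$.
Hence the set $\{k\in\ZZ:h^k\le g\}$ is nonempty. It is bounded above because
$z^mg$ has finitely many left-divisors. So it has the form $\{k:k\le p\}$. Now
$h^{-k}g\in S$ means $k=p$, and $g\in M$ means $0\le p$.
\end{proof}

\section{Cyclic amalgams}\label{s:amalgam}

We prove the amalgamation theorem, then derive its converse and the result on tree
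products.

\begin{defin}
For nontrivial elements $h_1\in M_1$ and $h_2\in M_2$ of two Garside monoids,
$M_1\star_{h_1=h_2}M_2$ denotes the quotient of the free product of the monoids
$M_1$ and~$M_2$ by the relation $h_1=h_2$.
\end{defin}

\begin{theorem}[{Picantin~\cite[Theorem~3.2]{Pic}}]\label{t:amalgam}
For $i\in\{1,2\}$, let $M_i$ be a Garside monoid and let $h_i$ be a root of a
Garside element of~$M_i$. Then $M=M_1\star_{h_1=h_2}M_2$ is a Garside monoid. It
contains $M_1$ and~$M_2$, and $h_1=h_2$ is a root of one of its Garside elements.
\end{theorem}

\begin{proof}
Let $G_i$ be the group of~$M_i$, write $h$ for $h_1=h_2$, and put
$H=\langle h\rangle$. The enveloping group of~$M$ is $G=G_1\star_HG_2$. Fix a
power~$z$ of~$h$ that is a central Garside element in both $M_1$ and~$M_2$. It is
central in~$G$.

By Lemma~\ref{l:transversal}, the set $S_i=M_i\smallsetminus hM_i$ contains~$1$
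and meets each coset~$Hg$ of~$G_i$ exactly once. By Schreier's theorem
\cite[Section~4.2]{MKS}, each $g\in G$ therefore has a unique \emph{normal form}
\[
g=h^ps_1\cdots s_r\qquad(p\in\ZZ,\ r\ge0),
\]
where the $s_j$ are nontrivial and come alternately from the two sets~$S_i$. We
call $p$ the \emph{height} and $r=|g|$ the \emph{length} of~$g$. We say that $g$
\emph{begins} in the factor~$G_i$ containing~$s_1$ and \emph{ends} in the factor
containing~$s_r$; elements of~$H$ begin and end in neither. As usual, inversion
preserves the length and exchanges beginning and end, while multiplication by an
element of~$H$, on either side, changes none of the three.

The \emph{$i$-splitting} of~$g$ is $g=xg'$, where $x=h^ps_1$ if $g$ begins
in~$G_i$ and $x=h^p$ otherwise. Thus $x\in G_i$, while $g'$ has height~$0$ and
does not begin in~$G_i$.

\step{Step 1. The monoid $M$ embeds in~$G$ as the set of elements of nonnegative
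height.}
By uniqueness of normal forms, it is enough to bring each element of~$M$ to a
normal form with $p\ge0$ using only the relations of~$M$. Let $xg'$ be the
$i$-splitting of such a form, and let $a\in M_i$. Lemma~\ref{l:transversal} gives
$ax=h^qs$ in~$M_i$ with $q\ge0$ and $s\in S_i$. So $axg'=h^qsg'$ is again of the
required form, once $s$ is omitted if trivial. Induction on the number of
generators proves the claim. In particular $M$ is cancellative, and
$M\cap G_i=M_i$.

\step{Step 2. If $a,b\in G$ do not begin in the same factor and $a\le b$, then
$a\le h^p\le b$, where $p$ is the height of~$b$.}
Let $b=h^ps_1\cdots s_r$ be the normal form, so that $h^p\le b$. The element
$a^{-1}h^p$ does not end in a factor in which $b$ begins. Appending
$s_1\cdots s_r$ to its normal form thus gives the normal form of~$a^{-1}b$. So
these two elements have the same height, and $a^{-1}h^p\in M$ by Step~1.

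\step{Step 3. For $k\ge0$, the set $D_k=\{a\in M:a\le h^k\}$ is finite, and
$D_0=\{1\}$.}
Let $a\in D_k$ be nontrivial. For a suitable~$i$, its $i$-splitting $a=xa'$ has
$x\in M_i\smallsetminus\{1\}$. We have $a'\le x^{-1}h^k\in G_i$, so Step~2 gives
$a'\le h^l\le x^{-1}h^k$ for some~$l$. Here $l\ge0$ because $a'\in M$. Hence
\[
h^k=x\,h^l\,y\qquad\text{with } y\in M\cap G_i=M_i .
\]
This forces $l<k$: otherwise $h^k\in xh^kM_i$, and by iteration all powers of~$x$
would left-divide~$h^k$ in~$M_i$. So $k>0$, the element $a'$ lies in~$D_{k-1}$,
and $x$ is one of the finitely many left-divisors of~$h^k$ in $M_1$ or in~$M_2$.
The claim follows by induction on~$k$.

The equality $D_0=\{1\}$ says that $M$ is conical. Also, $z$ has finitely many
left-divisors, and they generate~$M$. By Remark~\ref{r:central}, $z$ is a Garside
element of~$M$.

\step{Step 4. Any two elements $a,b\in G$ have a least upper bound.}
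We use induction on $r=|a^{-1}b|$. We may multiply $a$ and~$b$ on the left by a
common element. In particular, a large power of~$z$ brings both into~$M$ without
changing their lengths or the factors in which they begin.

Suppose $r\le1$. We may assume that $a$ and~$b$ lie in one~$M_i$. Let $d$ be their
right-lcm in~$M_i$, and let $c\in G$ be a common upper bound, with $i$-splitting
$c=xc'$. Step~2, applied to $x^{-1}a\le c'$, gives $x^{-1}a\le1$. So $a\le x$, and
likewise $b\le x$. Since $M\cap G_i=M_i$, these are divisibility relations
in~$M_i$. Therefore $d\le x\le c$, and $d$ is the least upper bound.

Suppose $r\ge2$. Cut the normal form of~$a^{-1}b$ after~$s_1$, say $a^{-1}b=gg'$,
and translate the pair $(a,b)$ to $(g^{-1},g')$. We may thus assume that $a$
and~$b$ lie in~$M$, have length less than~$r$, and begin in different factors. By
Remark~\ref{r:central} there is a least $k\ge0$ such that $h^k$ is above at least
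one of them, say $a\le h^k$. A common upper bound~$c$ of $a$ and~$b$ cannot begin
in both factors. By Step~2, it is above a power of~$h$ that is above $a$ or~$b$,
whence $h^k\le c$. So the pairs $(a,b)$ and $(h^k,b)$ have the same upper bounds.
As $|h^{-k}b|=|b|<r$, the induction hypothesis applies.

\medskip
By Step~4, $M$ has right-lcms. Its opposite is the amalgam of the opposites of
$M_1$ and~$M_2$, which satisfy the same hypotheses. So $M$ has left-lcms as well.
\end{proof}

For proper amalgams the root hypothesis is also necessary; compare
\cite[Corollary~3.9]{Pic}.

\begin{corollary}\label{c:converse}
Let $M_1,M_2$ be Garside monoids, and let $h_i\in M_i$ be a nontrivial element
that does not generate~$M_i$. Then $M=M_1\star_{h_1=h_2}M_2$ is a Garside monoid
if and only if each $h_i$ is a root of a Garside element of~$M_i$.
\end{corollary}

\begin{proof}
Assume that $M$ is Garside, so that it embeds in $G=G_1\star_HG_2$. By conicity,
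$M_i\cap H$ consists of the nonnegative powers of~$h$, so $H\ne G_i$. Write an
element of $M\cap G_i$ as a shortest product of elements of $M_1\cup M_2$. With
two or more terms, this product would be alternating with no term in~$H$, and so
would lie outside~$G_i$. Hence $M\cap G_i=M_i$.

The centre of~$G$ is contained in~$H$ \cite[Corollary~4.5]{MKS}, so a central
Garside element of~$M$ is a positive power of~$h$. A large power of it is a
multiple of each of the finitely many generators of~$M_i$, in~$M$ and hence
in~$M_i$. By Remark~\ref{r:central}, that power is a Garside element of~$M_i$.
\end{proof}

\begin{exa}\label{e:abelian}
Corollary~\ref{c:converse} does not extend to enveloping groups. Take two copies
of $\langle\,a,b:ab=ba\,\rangle^+$. Amalgamating along the Garside element~$ab$
shows that $\ZZ\times F_2$ is a Garside group. Amalgamating along~$a$ gives the
same group, although $a$ is not a root of a Garside element.
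\end{exa}

A \emph{tree product of infinite cyclic groups} is given by a finite tree. It has
one generator~$a_v$ for each vertex~$v$, and one relation $a_v^p=a_w^q$, with $p$
and~$q$ nonzero integers, for each edge~$\{v,w\}$.

\begin{corollary}[{\cite[Corollary~3.10]{Pic}}]\label{c:tree}
Tree products of infinite cyclic groups are Garside groups. If all exponents are
positive, the same presentation defines a Garside monoid in which each generator
is a root of a Garside element.
\end{corollary}

\begin{proof}
Build the tree by attaching one leaf~$w$ at a time, with relation $a_v^p=a_w^q$.
Inverting the relation if needed makes $p$ positive, and then replacing $a_w$ by
its inverse if needed makes $q$ positive. This reduces the first assertion to the
second. For the second, apply Theorem~\ref{t:amalgam} to the monoid built so far
and $\langle a_w\rangle^+$, with $h_1=a_v^p$ and $h_2=a_w^q$. Each generator has a
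positive power in common with~$h_1$, so it is a root of a Garside element of the
new monoid.
\end{proof}

\section{HNN extensions}\label{s:hnn}

We now adapt the argument to HNN extensions, and compare the outcome with
\cite[Theorem~4.2]{Pic}. Nothing here is needed for Section~\ref{s:amalgam}.

\begin{theorem}\label{t:hnn}
Let $M$ be a Garside monoid with group~$G$, and let $h_1,h_2\in M$ be such that
$h_1^n=h_2^n$ is a Garside element for some $n\ge1$. Assume that
\begin{equation}\label{star}\tag{$*$}
h_i^{k+1}\text{ is not a factor of }h_j^k,
\qquad\text{for all } k\ge0\text{ and }i,j\in\{1,2\}.
\end{equation}
Then $\GH=\langle\,G,t:h_1t=th_2\,\rangle$ is a Garside group. A Garside monoid
for it is the submonoid~$P$ generated by $M$, $t_1=t$, and $t_2=t^{-1}h_1$.
\end{theorem}

\begin{rem}\label{r:weight}
Condition~\eqref{star} holds whenever there is a nonzero morphism~$\nu$ from~$M$
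to the additive monoid of nonnegative reals, for then $\nu(h_1)=\nu(h_2)>0$. This
covers all monoids with an additive norm. It also covers the monoid
$\langle\,x,y:xyxyx=yy\,\rangle^+$ of \cite[Example~4.5]{Pic}, with $\nu(x)=0$ and
$\nu(y)=1$, including the pairs of roots for which the construction given there is
not atomic.
\end{rem}

We use a monoid version of a lemma of Bj\"orner, Edelman, and Ziegler
\cite[Lemma~2.1]{BEZ}.

\begin{lemma}\label{l:local}
Let $P$ be a conical submonoid of a group, in which each element has finitely many
left-divisors. Suppose that $P$ is generated by a set $X\not\ni1$ any two elements
of which have a right-lcm. Then any $a,b\in P$ with a common upper bound~$c$ have
a right-lcm $a\vee b$.
\end{lemma}

\begin{proof}
We use induction on the number of left-divisors of~$c$, and may assume $a,b\ne1$.
Choose $x,y\in X$ with $x\le a$ and $y\le b$, and put $w=x\vee y\le c$. Both
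$x^{-1}c$ and $y^{-1}c$ have fewer left-divisors than~$c$. Cancelling~$x$, we find
that $a\vee w$ exists. Cancelling~$y$, we then find that $(a\vee w)\vee b$ exists.
This is $a\vee b$, since every common upper bound of $a$ and~$b$ is above~$w$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:hnn}]
Write $i'=3-i$. Then $t_it_{i'}=h_i$, hence $t_ih_{i'}=h_it_i$. A \emph{pinch} is
a product $t_ih_{i'}^l\,t_{i'}$ with $l\in\ZZ$; it equals~$h_i^{l+1}$. Britton's
lemma \cite[Section~IV.2]{LS} says that a product
$g_0t_{i_1}g_1\cdots t_{i_r}g_r$ with $r\ge1$ and all $g_j\in G$ can lie in~$G$
only if it contains a pinch. With $S_i=M\smallsetminus h_iM$, each $g\in\GH$
accordingly has a unique pinch-free expression
\[
g=g_0\,t_{i_1}s_1\cdots t_{i_r}s_r\qquad(g_0\in G,\ s_j\in S_{i_j'}).
\]
This is the usual normal form, for the transversals $S_2$ after~$t$ and $h_1S_1$
after~$t^{-1}$ given by Lemma~\ref{l:transversal}. Call $g_0$ the \emph{head}
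of~$g$.

\step{Step 1. An element lies in~$P$ if and only if its head lies in~$M$.}
The ``if'' part is clear. Conversely, for $x\in G$ the head of~$xg$ is~$xg_0$. If
$g_0=h_{i'}^ps$ with $p\ge0$ and $s\in S_{i'}$, the normal form of~$t_ig$ is
\[
h_i^{p+1}s_1\,t_{i_2}s_2\cdots\quad\text{if $s=1$, $r\ge1$, $i_1=i'$,}
\qquad\text{and}\qquad
h_i^p\,t_is\,t_{i_1}s_1\cdots\quad\text{otherwise.}
\]
So left multiplication by a generator of~$P$ keeps the head in~$M$. This proves
the claim, and hence $P\cap G=M$. For the order defined by~$P$, and for $g\in P$,
it also shows:
\begin{enumerate}
\item[(a)] an element $x\in M$ satisfies $x\le g$ if and only if it
left-divides~$g_0$ in~$M$;
\item[(b)] if $t_i\le g$, then either $h_i\le g_0$, or $g_0=1$ and the normal form
of~$g$ starts with~$t_i$.
\end{enumerate}

\step{Step 2. For $k\ge0$, finitely many words over
$X=(M\smallsetminus\{1\})\cup\{t_1,t_2\}$ represent~$h_j^k$.}
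Call \emph{block} a word $t_iWt_{i'}$ in which $W$ represents~$h_{i'}^l$ for some
$l\ge0$. A word representing an element of~$G$ is a concatenation of blocks and of
letters from~$M$. Indeed, if it involves $t_1$ or~$t_2$, replace a pinch by the
single letter~$h_i^{l+1}$, use induction on the number of letters $t_1,t_2$, and
substitute back.

A word for~$h_j^k$ thus yields a decomposition of~$h_j^k$ into nontrivial elements
of~$M$, and there are finitely many of those. Each block in it represents a factor
$h_i^{l+1}$ of~$h_j^k$, so $l<k$ by~\eqref{star}. Induction on~$k$ gives the
claim. For $k=0$ only the empty word occurs, so $P$ is conical.

Let $z$ be a power of~$h_1^n$ that is central in~$G$. It commutes with~$t$, and
$t_i\le h_i\le z$. By Remark~\ref{r:central}, $z$ is a Garside element of~$P$, and
each element of~$P$ left-divides a power of~$z$. Hence each element of~$P$ has
finitely many left-divisors, any two have a common upper bound, and $\GH$ is the
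group of fractions of~$P$.

\step{Step 3. Any two elements of~$X$ have a right-lcm.}
By~(a), right-lcms in~$M$ remain right-lcms in~$P$. Let
$x\in M\smallsetminus\{1\}$. By (a) and~(b), a common upper bound of $(x,t_i)$, or
of $(t_1,t_2)$, has a nontrivial head. By~(b) and $t_i\le h_i$, these pairs
therefore have the same upper bounds as $(x,h_i)$ and $(h_1,h_2)$ respectively.

\medskip
By Lemma~\ref{l:local}, $P$ has right-lcms. The opposite of~$P$ arises in the same
way from the opposite of~$M$, with $t_1$ and~$t_2$ exchanged, so $P$ has left-lcms
too.
\end{proof}

\begin{rem}\label{r:necessary}
The monoid used in the proof of \cite[Theorem~4.2]{Pic} receives a morphism~$\psi$
from~$M$, given on atoms by $x\mapsto xt$. Writing $\psi(h_i)=w_it$, it satisfies
$w_1t=tw_2$. So $t_1=t$ and $t_2=w_2$ satisfy $t_it_{i'}=\psi(h_i)$, and our
generators are implicit in that construction. If~\eqref{star} fails, then
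$h_j^k=a\,h_i^{k+1}b$ with $j=i'$, which gives
\[
\psi(h_j^k)=\psi(a)\,t_i\,\psi(h_j^k)\,t_j\,\psi(b).
\]
This element is then represented by arbitrarily long words, so the monoid is not
atomic, and hence not Garside. Thus Theorem~\ref{t:hnn} covers every case in which
that construction produces a Garside monoid.
\end{rem}

\begin{exa}
In place of~\eqref{star}, \cite[Theorem~4.2]{Pic} assumes that $h_1$ and~$h_2$
have the same norm, that is, the same maximal length as products of atoms. This
does not imply~\eqref{star}. The monoid $\langle\,x,y:xyxyxyx=y^2\,\rangle^+$ is
Garside, with Garside element $y^3=(xy)^4$ (see~\cite{PicTorus} and
\cite[Example~3.2]{Gob}). Adjoin $u$ and~$v$ with $u^3=xy$ and $v^4=y$. By
Theorem~\ref{t:amalgam}, the result
\[
\langle\,x,u,v:u^3=xv^4,\ (xv^4)^3x=v^8\,\rangle^+
\]
is a Garside monoid, and a power of $u^{12}=v^{12}$ is a Garside element. No
relation applies to a single letter, so $u$ and~$v$ both have norm~$1$. Yet $v^4$
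is a factor of~$u^3$. By Remark~\ref{r:necessary}, the construction of~\cite{Pic}
fails for $(h_1,h_2)=(u,v)$. We do not know whether $\GH$ is always a Garside
group when~\eqref{star} is dropped, or is replaced by equality of norms.
\end{exa}

\begin{rem}
The converse stated in \cite[Theorem~4.2]{Pic} fails for
$M=\langle\,a,b:ab=ba\,\rangle^+$ and $h_1=h_2=a$, where $\GH$ is the Garside
group $\ZZ\times F_2$ of Example~\ref{e:abelian}. It does hold when $G$ has cyclic
centre. Indeed, let $h_1,h_2\in M$ be nontrivial and suppose that $\GH$ is
Garside. If both elements generate~$G$, then $h_1=h_2$ is a Garside element.
Otherwise the Bass--Serre tree is not a line. As $\GH$ is transitive on its
vertices, the centre of~$\GH$ acts trivially on it. So some $h_1^n$ with $n>0$ is
central, and $h_1^n=t^{-1}h_1^nt=h_2^n$. The centre of~$G$ being cyclic, this
element has a positive power in common with a central Garside element of~$M$.
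\end{rem}

\section{One-relator groups}\label{s:one}

As in~\cite{Pic}, the application to one-relator groups goes through Pietrowski's
structure theorem, of which we need only the following part.

\begin{theorem}[{\cite[Theorems~1 and~3]{Piet}}]\label{t:piet}
Let $\Gamma$ be a non-cyclic one-relator group with nontrivial centre. There are
$m\ge1$ and positive integers $p_i,q_i$ such that, for
\[
G=\langle\,a_1,\dots,a_m:a_i^{p_i}=a_{i+1}^{q_i}\text{ for }1\le i<m\,\rangle,
\]
either $\Gamma\cong G$, or $p_1\cdots p_{m-1}=q_1\cdots q_{m-1}$ and
$\Gamma\cong\langle\,G,t:a_1t=ta_m\,\rangle$.
\end{theorem}

\begin{corollary}[{\cite[Corollary~5.4]{Pic}}]
Among non-cyclic one-relator groups, the Garside groups are exactly those with
nontrivial centre.
\end{corollary}

\begin{proof}
Garside groups have nontrivial centre by Lemma~\ref{l:classical}. Conversely, let
$\Gamma$ and~$G$ be as in Theorem~\ref{t:piet}. By Corollary~\ref{c:tree}, the
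presentation of~$G$ defines a Garside monoid~$M$ in which $a_1$ is a root of a
Garside element. This settles the first case. In the second, the relations give
$a_1^{p_1\cdots p_{m-1}}=a_m^{q_1\cdots q_{m-1}}$, and the two exponents are
equal. So $a_1^n=a_m^n$ is a Garside element for some $n\ge1$. The rules
$\nu(a_1)=1$ and $\nu(a_{i+1})=\nu(a_i)p_i/q_i$ define a morphism on~$M$ as in
Remark~\ref{r:weight}. Hence Theorem~\ref{t:hnn} applies.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BEZ} A.~Bj\"orner, P.~H.~Edelman, and G.~M.~Ziegler, \emph{Hyperplane
arrangements with a lattice of regions}, Discrete Comput. Geom. \textbf{5} (1990),
263--288.

\bibitem{Deh} P.~Dehornoy, \emph{Groupes de Garside}, Ann. Sci. \'Ecole Norm. Sup.
(4) \textbf{35} (2002), 267--306.

\bibitem{Found} P.~Dehornoy, F.~Digne, E.~Godelle, D.~Krammer, and J.~Michel,
\emph{Foundations of Garside Theory}, EMS Tracts in Mathematics~22, European
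Mathematical Society, 2015.

\bibitem{DP} P.~Dehornoy and L.~Paris, \emph{Gaussian groups and Garside groups,
two generalisations of Artin groups}, Proc. London Math. Soc. (3) \textbf{79}
(1999), 569--604.

\bibitem{Gob} T.~Gobet, \emph{A new Garside structure on torus knot groups and
some complex braid groups}, arXiv:2209.02291.

\bibitem{GP} E.~Godelle and L.~Paris, \emph{PreGarside monoids and groups,
parabolicity, amalgamation, and FC property}, arXiv:1204.5672.

\bibitem{Ito} T.~Ito, \emph{Construction of isolated left orderings via partially
central cyclic amalgamation}, arXiv:1107.0545.

\bibitem{LS} R.~C.~Lyndon and P.~E.~Schupp, \emph{Combinatorial Group Theory},
Springer, 1977.

\bibitem{MKS} W.~Magnus, A.~Karrass, and D.~Solitar, \emph{Combinatorial Group
Theory}, Interscience, 1966.

\bibitem{PicTorus} M.~Picantin, \emph{Automatic structures for torus link groups},
J. Knot Theory Ramifications \textbf{12} (2003), 833--866.

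\bibitem{Pic} M.~Picantin, \emph{Cyclic amalgams, HNN extensions, and Garside
one-relator groups}, arXiv:1306.5724.

\bibitem{Piet} A.~Pietrowski, \emph{The isomorphism problem for one-relator groups
with non-trivial centre}, Math. Z. \textbf{136} (1974), 95--106.

\end{thebibliography}

\end{document}
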